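\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{introtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand\O{\mathcal O}
\newcommand\C{\mathbb C}
\newcommand\Q{\mathbb Q}
\newcommand\Z{\mathbb Z}
\newcommand\Ahat{\widehat A}
\newcommand\longto{\longrightarrow}
\DeclareMathOperator\mult{mult}
\DeclareMathOperator\Pic{Pic}
\DeclareMathOperator\NS{NS}
\DeclareMathOperator\GL{GL}

\begin{document}

\title{Syzygies of adjoint line bundles\\ on hyperelliptic varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the syzygies of hyperelliptic varieties, i.e., of free quotients $A/G$ of abelian varieties by finite groups. We show that the $m$-th power of any ample line bundle on such a variety satisfies property $N_p$ for $m\ge p+(n+1)^2|G|$, where $n$ is the dimension. Mukai's conjecture therefore holds for all hyperelliptic varieties up to an additive constant that depends only on the dimension. The coefficient of $p$ is optimal.
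\end{abstract}

\section*{Introduction}

An ample line bundle $B$ on a smooth projective variety $X$ satisfies \emph{property $N_p$} if its Koszul cohomology groups $K_{i,j}(X,B)$ vanish for $0\le i\le p$ and $j\ge2$ (see \cite{Gre}). Thus $N_0$ says that $B$ defines a projectively normal embedding. Property $N_1$ says in addition that the ideal of $X$ is generated by quadrics, and for higher $p$ one asks that its resolution be linear for $p$ steps. Mukai conjectured that $K_X+mL$ satisfies $N_p$ whenever $L$ is ample and
\[
   m\ge p+n+2, \qquad n=\dim X .
\]
Bounds of this shape were proved by Ein and Lazarsfeld \cite{EL93} for very ample $L$, and by Bangere and Lacini \cite{BaL} for ample and globally generated $L$. For arbitrary ample $L$ the conjecture has recently been disproved by Caucci and Park \cite{CP}, whose basic example is a surface of Kodaira dimension one.

On abelian varieties, by contrast, more is true than Mukai predicted: Pareschi \cite{Par} proved Lazarsfeld's conjecture that $m\ge p+3$ suffices. In this paper we consider the next class of varieties, the \emph{hyperelliptic varieties} in the sense of \cite{Lan}. These are the quotients $A/G$ of an abelian variety by a finite group acting freely. Their canonical bundles are torsion, and in dimension two the non-abelian ones are the bielliptic surfaces.

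Linear series and syzygies on hyperelliptic varieties have been studied in \cite{GP} for surfaces, and in \cite{CI} and \cite{Cau25} in higher dimension. Caucci \cite{Cau25} confirms Mukai's conjecture in several cases, and the completion of the bielliptic case is announced in \cite{CP}. Following these two papers, we regard the general case as open. Since $2L$ is globally generated \cite{CI}, the theorem of \cite{BaL} gives a bound that grows like $2p$. To our knowledge no better rate of growth has been established in arbitrary dimension. The difficulty is that Pareschi's proof relies on translations, whereas $A/G$ may have no vector fields at all.

Our main result gives the conjectured rate of growth, uniformly in $L$.

\begin{introtheorem}\label{main}
Let $A$ be an abelian variety of dimension $n$, let $G$ be a finite group acting freely on $A$, and let $L$ be an ample line bundle on $X=A/G$. Let $B$ be a line bundle on $X$ such that $B-mL$ is nef for some integer
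\[
   m\ \ge\ p+(n+1)^2\,|G| .
\]
Then $B$ satisfies property $N_p$. In particular, so do $mL$ and $K_X+mL$.
\end{introtheorem}

After dividing by the translations in $G$, one may assume that $G$ embeds into $\GL_{2n}(\Z)$. By Minkowski's lemma it then embeds into $\GL_{2n}(\Z/3\Z)$, so $|G|$ is bounded in terms of $n$. Let $m(n,p)$ be the least integer such that $mL$ satisfies $N_p$ for all $m\ge m(n,p)$ and all pairs $(X,L)$ of dimension $n$ as in the theorem. Together with Example~\ref{sharp} we obtain
\[
   p+3\ \le\ m(n,p)\ \le\ p+c(n)
\]
with a constant $c(n)$ depending only on $n$. We stress that our constant is larger than Mukai's $n+2$. The conjecture in its exact form is not settled here, and the improvement on the earlier bounds concerns $p$ large compared with $n$.

Theorem~\ref{main} is deduced from a statement on multiplication maps, in which $b_A$ denotes multiplication by $b$ on $A$.

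\begin{introtheorem}\label{mult}
Let $X=A/G$ and $L$ be as in Theorem~\ref{main}, and let $\pi:A\to X$ be the quotient map. Fix an integer $b\ge1$, put $\nu=\pi\circ b_A$, and let $N$ be a line bundle on $A$ with $N\equiv(1+\frac1b)\,\nu^*L$. Let $B$ be a line bundle on $X$ such that $B-mL$ is nef for some integer
\[
   m\ \ge\ (n+1)(nb+1)\,|G|-1 .
\]
Then the multiplication map
\[
   H^0(X,B)\otimes H^0(A,N)\longto H^0(A,\nu^*B\otimes N)
\]
is surjective.
\end{introtheorem}

What matters for Theorem~\ref{main} is that this bound is linear in $b$. The passage from such fractional statements to syzygies follows the method of Jiang--Pareschi \cite{JP} and Caucci \cite{Cau20} for abelian varieties.

In Sect.~\ref{sec-prelim} we collect the results that we quote. In Sect.~\ref{sec-orbits} we show that a general translate of $\pi^*L$ separates all points of a given $G$-orbit. This serves as our substitute for homogeneity. Theorem~\ref{mult} is proved in Sect.~\ref{sec-mult}, using a multiplicity estimate on the dual abelian variety that is deferred to the appendix. Theorem~\ref{main} follows in Sect.~\ref{sec-Np}.

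\paragraph*{\it Convention.}
All varieties are defined over $\C$ and have positive dimension. Numerical equivalence is denoted by $\equiv$. We use both additive and multiplicative notation for line bundles.

\section{Syzygies and Fourier--Mukai transforms}\label{sec-prelim}

For an ample and globally generated line bundle $B$ on a smooth projective variety $X$, define the vector bundle $M_B$ by
\begin{equation}\label{MB}
   0\longto M_B\longto H^0(X,B)\otimes\O_X\longto B\longto0 .
\end{equation}
The group $K_{i-1,j+1}(X,B)$ embeds into $H^1(X,\bigwedge^iM_B\otimes B^j)$, and $\bigwedge^iM_B$ is a direct summand of $M_B^{\otimes i}$. This gives the standard criterion (see \cite[\S1]{EL93}):

\begin{lemma}\label{criterion}
If $H^1(X,M_B^{\otimes i}\otimes B^j)=0$ for $1\le i\le p+1$ and all $j\ge1$, then $B$ satisfies $N_p$.
\end{lemma}

Let now $A$ be an abelian variety and $\Ahat=\Pic^0(A)$ its dual. We write $\mathcal P$ for the Poincar\'e bundle on $A\times\Ahat$ and $P_\alpha$ for the line bundle corresponding to $\alpha\in\Ahat$. By Mukai \cite{Muk}, the functor
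\[
   \Phi:D^b(A)\longto D^b(\Ahat),\qquad
   \Phi(F)=R\mathrm{pr}_{2*}(\mathrm{pr}_1^*F\otimes\mathcal P)
\]
is an equivalence. We need two of its properties (see \cite[(3.1), (3.4), Prop.~3.11]{Muk}):
\begin{itemize}
\item[(F1)]
   Under $\Phi$, pull-back by a translation of $A$ corresponds to tensoring with a line bundle on $\Ahat$. Pull-back by a group automorphism $u$ corresponds to push-forward by the dual automorphism $\hat u$.
\item[(F2)]
   If $R$ is ample and $\varphi_R:A\to\Ahat$ is the associated isogeny, then $\varphi_R^*\Phi(R)$ is a direct sum of copies of $R^{-1}$.
\end{itemize}

A vector bundle $F$ on $A$ is called \emph{IT$_0$} if $H^i(A,F\otimes P_\alpha)=0$ for all $i>0$ and all $\alpha\in\Ahat$. In that case $\Phi(F)$ is a vector bundle with fibers $H^0(A,F\otimes P_\alpha)$. Ample line bundles are IT$_0$. The following is a special case of \cite[Thm.~2.5 and Prop.~2.9]{PP}.

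\begin{theorem}[Pareschi--Popa]\label{PP}
Let $F$ and $F'$ be IT$_0$ vector bundles on $A$.
\begin{itemize}
\item[\rm(i)] The bundle $F\otimes F'$ is IT$_0$.
\item[\rm(ii)] The space $H^0(A,F\otimes F')$ is spanned by the products $s\cdot s'$ with $s\in H^0(A,F\otimes P_\alpha^{-1})$, $s'\in H^0(A,F'\otimes P_\alpha)$ and $\alpha\in\Ahat$.
\end{itemize}
\end{theorem}

Finally, we will use the following extension \cite[Prop.~3.5]{EL97} of a theorem of Koll\'ar.

\begin{theorem}[Ein--Lazarsfeld]\label{EL}
Let $(A,\Theta)$ be a principally polarized abelian variety of dimension $n$, and let $D\in|e\Theta|$. Then the pair $(A,\frac1eD)$ is log canonical. In particular $\mult_xD\le ne$ for all $x\in A$.
\end{theorem}

\section{Interpolation along the orbits}\label{sec-orbits}

From now on $\pi:A\to X=A/G$ and $L$ are as in Theorem~\ref{main}, and we put
\[
   d=|G|,\qquad H=\pi^*L .
\]
The obvious way to separate one point of an orbit from the others is to multiply $d-1$ sections of translates of $H$. This leads to the line bundle $H^{d-1}$, and the factor $d-1$ would reappear as the coefficient of $p$. The aim of this section is to show that a single translate of $H$ is enough.

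\begin{proposition}\label{interpolation}
Let $x\in X$ and $Z=\pi^{-1}(x)$. Then for general $\alpha\in\Ahat$ the restriction map
\[
   H^0(A,H\otimes P_\alpha)\longto H^0(Z,(H\otimes P_\alpha)|_Z)
\]
is surjective.
\end{proposition}

The proof shows that the generic rank is divisible by $d$. The idea of excluding intermediate ranks through the integrality of an Euler characteristic is familiar from the zero divisor problem for group rings \cite{FS}.

\begin{proof}
Let $\rho:H\to H|_Z$ be the restriction. The maps in the statement are the fibers of the map of vector bundles $\Phi(\rho):\Phi(H)\to\Phi(H|_Z)$, whose target has rank $d$. Let $\mathcal I$ be its image sheaf and $r$ the rank of $\mathcal I$. A general translate of a divisor in $|H|$ avoids $Z$, so $1\le r\le d$. It is therefore enough to prove that $d$ divides $r$.

Let $\mathcal A\subset D^b(A)$ be the full subcategory of objects $F$ such that $\Phi(F)$ is a sheaf in degree zero. It is an abelian category, equivalent to the category of coherent sheaves on $\Ahat$, and it contains $H$ and $H|_Z$. Factor $\rho$ in $\mathcal A$ into an epimorphism and a monomorphism,
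\[
   H\longto Q\longto H|_Z ,
\]
so that $\Phi(Q)=\mathcal I$.

Every $g\in G$ is the composition of a group automorphism and a translation. By (F1), the functor $g^*$ therefore restricts to an autoequivalence of $\mathcal A$. In particular $g^*Q$ is the image of $g^*\rho$ in $\mathcal A$. Since $\rho$ is pulled back from $X$, it is compatible with the natural $G$-linearizations of $H$ and $H|_Z$. Hence there is a unique isomorphism $g^*Q\to Q$ compatible with these linearizations. By uniqueness, these isomorphisms satisfy the cocycle condition.

It follows that each cohomology sheaf $\mathcal H^j(Q)$ is $G$-linearized. As the action is free, we have $\mathcal H^j(Q)=\pi^*\mathcal G_j$ for some coherent sheaf $\mathcal G_j$ on $X$. As $\pi$ is \'etale of degree $d$, Riemann--Roch gives
\[
   \chi(A,Q)=\sum_j(-1)^j\chi(A,\pi^*\mathcal G_j)
   =d\sum_j(-1)^j\chi(X,\mathcal G_j).
\]
On the other hand, $R\Gamma(A,Q)$ is by base change the derived fiber of $\Phi(Q)=\mathcal I$ at the origin of $\Ahat$. Its Euler characteristic is the rank of $\mathcal I$. So $r=\chi(A,Q)$ is divisible by $d$.
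\end{proof}

\begin{remark}
When $h^0(X,L)=1$, both spaces in the proposition have dimension $d$, so there is no room to spare. It would not be enough to assume that $H$ is $G$-invariant for an arbitrary action. For example, if $G=\{\pm1\}$ acts on an elliptic curve and $H=\O(0)$, then a general orbit has two points while $h^0(H)=1$.
\end{remark}

We now translate the proposition to $X$. For $\alpha\in\Ahat$ consider
\[
   E_\alpha=\pi_*(H\otimes P_\alpha),\qquad D_\alpha=\det E_\alpha .
\]
The vector bundle $E_\alpha$ has rank $d$. From $\pi^*E_\alpha=\bigoplus_{g\in G}g^*(H\otimes P_\alpha)$ we get
\begin{equation}\label{classD}
   \pi^*D_\alpha\equiv dH .
\end{equation}
By a \emph{determinant of type $\alpha$} we mean a section
\[
   w=s_1\wedge\dots\wedge s_d\in H^0(X,D_\alpha),
   \qquad s_i\in H^0(X,E_\alpha)=H^0(A,H\otimes P_\alpha).
\]
Sections of line bundles on $X$ and their pull-backs to $A$ will be denoted by the same letter.

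\begin{lemma}\label{nozero}
There are $n+1$ determinants $w_0,\dots,w_n$, possibly of different types, that have no common zero on $X$.
\end{lemma}

\begin{proof}
Let $S\subset X$ be a finite set. By Proposition~\ref{interpolation}, for general $\alpha$ the bundle $E_\alpha$ is generated by its global sections at every point of $S$. The determinant of $d$ general sections then vanishes at no point of $S$. We can thus choose the $w_i$ successively, taking for $S$ one point on each component of the common zero locus of the previous ones. The dimension of this locus drops at each step until it is empty.
\end{proof}

\begin{lemma}\label{cramer}
Let $B$ be a line bundle on $X$, let $w$ be a determinant of type $\alpha$, and let
$t\in H^0\big(A,H\otimes P_\alpha\otimes\pi^*(B\otimes D_\alpha^{-1})\big)$.
Then $w\cdot t$ lies in the image of
\[
   H^0(X,B)\otimes H^0(A,H\otimes P_\alpha)\longto
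   H^0(A,\pi^*B\otimes H\otimes P_\alpha).
\]
\end{lemma}

\begin{proof}
Write $w=s_1\wedge\dots\wedge s_d$, and view $t$ as a section of $E_\alpha\otimes B\otimes D_\alpha^{-1}$ on $X$. By Cramer's rule $w\cdot t=\sum_if_is_i$, where
\[
   f_i=s_1\wedge\dots\wedge s_{i-1}\wedge t\wedge s_{i+1}\wedge\dots\wedge s_d
   \in H^0(X,B). \qedhere
\]
\end{proof}

\section{Multiplication maps}\label{sec-mult}

In this section we prove Theorem~\ref{mult}, whose notation and hypotheses we keep. As $b_A^*H\equiv b^2H$, we can write $N=b_A^*H\otimes N_0$ with $N_0\equiv bH$. Put
\[
   V=b_{A*}N_0,\qquad k=nb+1 .
\]
The hypothesis on $m$ then reads
\begin{equation}\label{hyp}
   m+1\ge(n+1)kd .
\end{equation}
The projection formula gives $H^i(A,V\otimes R)=H^i(A,N_0\otimes b_A^*R)$ for every line bundle $R$. Hence
\begin{equation}\label{Vnef}
   V\otimes R\ \text{ is IT$_0$ for every nef line bundle $R$ on $A$.}
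\end{equation}
The projection formula also identifies the map of Theorem~\ref{mult} with
\[
   \mu:H^0(X,B)\otimes H^0(A,V\otimes H)\longto H^0(A,V\otimes H\otimes\pi^*B).
\]

The main step is to show that the image of $\mu$ contains all multiples of the $k$-th power of a determinant. A linear form on the cokernel will give a section of a vector bundle on $\Ahat$. Each of the $k$ factors contributes one order of vanishing to this section, and order $k$ is more than a non-zero section can have.

\begin{proposition}\label{powers}
Let $w$ be a determinant of type $\beta$, and put
$R=H\otimes\pi^*(B\otimes D_\beta^{-k})$.
Then $w^k\cdot H^0(A,V\otimes R)$ is contained in the image of $\mu$.
\end{proposition}

\begin{proof}
(i) Put $r=m+1-kd$. By \eqref{classD} the class $R-rH$ is nef, and by \eqref{hyp} we have $r\ge nkd>n$. In particular $R$ is ample. Consider on $\Ahat$ the vector bundles
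\[
   \mathcal V=\mathrm{pr}_{2*}(\mathrm{pr}_1^*V\otimes\mathcal P^{-1}),
   \qquad \mathcal R=\Phi(R),
\]
with fibers $H^0(A,V\otimes P_\alpha^{-1})$ and $H^0(A,R\otimes P_\alpha)$. Since $(b_A\times1)^*\mathcal P^{-1}\cong(1\times(-b)_{\Ahat})^*\mathcal P$, we have
\begin{equation}\label{Vform}
   \mathcal V\cong(-b)_{\Ahat}^*\,\Phi(N_0).
\end{equation}

Let $\Lambda$ be a linear form on the target of $\mu$ that vanishes on the image of $\mu$. The bilinear forms
\[
   H^0(A,V\otimes P_\alpha^{-1})\otimes H^0(A,R\otimes P_\alpha)\longto\C,
   \qquad v\otimes t\longmapsto\Lambda(w^k\cdot v\cdot t)
\]
define a global section $\sigma$ of $(\mathcal V\otimes\mathcal R)^\vee$. If $\sigma=0$, then $\Lambda$ vanishes on $w^k\cdot H^0(A,V\otimes R)$ by Theorem~\ref{PP}(ii). So it is enough to prove that $\sigma=0$ for every such $\Lambda$.

(ii) We claim that $\sigma$ vanishes to order at least $k$ at $\beta$.

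The bundles $E_\gamma$ and $D_\gamma$ form families over $\Ahat$, given by $(\pi\times1)_*(\mathrm{pr}_1^*H\otimes\mathcal P)$ and its determinant. Let $U$ be an affine neighborhood of $\beta$. The $d$ sections that define $w$ extend to sections of the vector bundle $\Phi(H)$ over $U$. We obtain in this way a regular family of determinants $w(\gamma)$ of type $\gamma\in U$, with $w(\beta)=w$.

For $(\alpha,\gamma_1,\dots,\gamma_k)\in U^{k+1}$ the line bundle
\[
   H\otimes P_\alpha\otimes
   \pi^*\big(B\otimes D_{\gamma_1}^{-1}\otimes\dots\otimes D_{\gamma_k}^{-1}\big)
\]
is numerically equivalent to $R$, hence ample. The spaces of sections of these line bundles therefore form a vector bundle $\mathcal T$ on $U^{k+1}$. Its restriction to the slice $\gamma_1=\dots=\gamma_k=\beta$ is $\mathcal R|_U$.

Let $v$ and $t$ be arbitrary sections of $\mathcal V$ and $\mathcal R$ over $U$. As $U^{k+1}$ is affine, $t$ extends to a section $\tilde t$ of $\mathcal T$. Consider the regular function
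\[
   f(\alpha,\gamma_1,\dots,\gamma_k)=
   \Lambda\big(v(\alpha)\cdot w(\gamma_1)\cdots w(\gamma_k)\cdot
   \tilde t(\alpha,\gamma_1,\dots,\gamma_k)\big).
\]
Suppose that $\gamma_i=\alpha$ for some $i$. We apply Lemma~\ref{cramer} to the determinant $w(\gamma_i)$ and the section $\tilde t\cdot\prod_{j\ne i}w(\gamma_j)$. It shows that $w(\gamma_1)\cdots w(\gamma_k)\cdot\tilde t$ is a sum of products $f_ls_l$ with $f_l\in H^0(X,B)$ and $s_l\in H^0(A,H\otimes P_\alpha)$. Since $v(\alpha)\cdot s_l\in H^0(A,V\otimes H)$, the argument of $\Lambda$ lies in the image of $\mu$. So $f$ vanishes on each of the $k$ subvarieties $\{\gamma_i=\alpha\}$.

Choose analytic coordinates $z$ on $\Ahat$ centered at $\beta$. Then
\[
   z(\alpha),\quad z(\gamma_1)-z(\alpha),\quad\dots,\quad z(\gamma_k)-z(\alpha)
\]
are coordinates on $U^{k+1}$ centered at $(\beta,\dots,\beta)$. By what we have just shown, every monomial in the Taylor expansion of $f$ contains a variable from each of the last $k$ groups. So $f$ vanishes to order at least $k$ at this point, and so does its restriction to the slice $\gamma_1=\dots=\gamma_k=\beta$. That restriction is $\sigma(v\otimes t)$. As $v$ and $t$ were arbitrary, the claim follows.

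(iii) By \eqref{Vform} and Lemma~\ref{order} in the appendix, a non-zero section of $(\mathcal V\otimes\mathcal R)^\vee$ vanishes at any point to order at most $n(b+\frac1r)$. Since $r>n$, this number is smaller than $nb+1=k$. Therefore $\sigma=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mult}]
Take determinants $w_0,\dots,w_n$ as in Lemma~\ref{nozero}, say of types $\beta_0,\dots,\beta_n$. The Koszul complex on $A$ of the sections $w_0^k,\dots,w_n^k$ is exact. Tensoring it with $V\otimes H\otimes\pi^*B$, we get an exact complex
\[
   0\longto\mathcal K_{n+1}\longto\dots\longto\mathcal K_1\longto\mathcal K_0\longto0 ,
\]
where
\[
   \mathcal K_j=\bigoplus_{i_1<\dots<i_j}V\otimes H\otimes
   \pi^*\big(B\otimes D_{\beta_{i_1}}^{-k}\otimes\dots\otimes D_{\beta_{i_j}}^{-k}\big).
\]
In each summand, $V$ is tensored with a line bundle whose class is the sum of $(m+1-jkd)H$ and a nef class. By \eqref{hyp} this line bundle is nef, so by \eqref{Vnef} none of the $\mathcal K_j$ has higher cohomology. Consequently $H^0(A,\mathcal K_1)\to H^0(A,\mathcal K_0)$ is surjective. By Proposition~\ref{powers} the image of this map is contained in the image of $\mu$. So $\mu$ is surjective.
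\end{proof}

\section{Property $N_p$}\label{sec-Np}

We first restate Theorem~\ref{mult} as a positivity property of the bundle $M_B$.

\begin{proposition}\label{IT}
Let $b$, $\nu$, $N$ and $B$ be as in Theorem~\ref{mult}. Then $B$ is globally generated, and $\nu^*M_B\otimes N$ is IT$_0$.
\end{proposition}

\begin{proof}
The line bundles $\nu^*B$ and $N$ are ample. So, given $a\in A$, for general $\alpha$ both $\nu^*B\otimes P_\alpha$ and $N\otimes P_\alpha^{-1}$ have a section that does not vanish at $a$. Hence $\nu^*B\otimes N$ is globally generated. By Theorem~\ref{mult}, the line bundle $B$ then cannot have a base point.

Now pull back \eqref{MB} by $\nu$ and tensor with $N\otimes P_\alpha$. The second and third terms have no higher cohomology. The map between their global sections is surjective by Theorem~\ref{mult}, applied to $N\otimes P_\alpha$. So the first term has no higher cohomology.
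\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Put
\[
   c=n(n+1)d,\qquad b=\Big\lceil\frac{p+1}c\Big\rceil ,
\]
so that $p+1\le cb\le p+c$. By assumption $m\ge p+c+(n+1)d$. We therefore have
\[
   (n+1)(nb+1)d=cb+(n+1)d\le m
\]
and
\begin{equation}\label{room}
   (p+1)\Big(1+\frac1b\Big)\le p+1+c<m .
\end{equation}
By the first inequality, Proposition~\ref{IT} applies to this $b$ and $N=H^{b^2+b}$.

Let $1\le i\le p+1$ and $j\ge1$, and write
\[
   \nu^*\big(M_B^{\otimes i}\otimes B^j\big)
   =(\nu^*M_B\otimes N)^{\otimes i}\otimes\big(\nu^*B^j\otimes N^{-i}\big).
\]
The last factor has numerical class $\nu^*\big(jB-i(1+\frac1b)L\big)$, which is ample by \eqref{room}. By Theorem~\ref{PP}(i) the whole bundle is IT$_0$. Since $\nu$ is finite and \'etale, $\O_X$ is a direct summand of $\nu_*\O_A$, and we conclude that
\[
   H^1(X,M_B^{\otimes i}\otimes B^j)=0 .
\]
By Lemma~\ref{criterion}, $B$ satisfies $N_p$. The assertion about $K_X+mL$ follows because $K_X\equiv0$.
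\end{proof}

The coefficient of $p$ in Theorem~\ref{main} cannot be lowered, whatever the group:

\begin{example}\label{sharp}
Let $L'$ be an ample line bundle on a free quotient $X'=A'/G$, and let $E$ be an elliptic curve. Consider
\[
   X=X'\times E=(A'\times E)/G,\qquad L=L'\boxtimes\O_E(0).
\]
Riemann--Roch and Kodaira vanishing give $h^0(X',mL')>0$ for $m\ge1$. Choose a section of $mL'$ and a point $x'\in X'$ at which it does not vanish. Multiplying by powers of this section and restricting to $\{x'\}\times E$ exhibits the section ring of $\O_E(m\cdot0)$ as a retract of the section ring of $mL$. Hence $K_{p,2}(E,\O_E(m\cdot0))$ is a direct summand of $K_{p,2}(X,mL)$. For $m=p+2$ the former group is non-zero by Green's duality theorem \cite[(2.c.6)]{Gre}. So $(p+2)L$ does not satisfy $N_p$.
\end{example}

\section*{Appendix}
\renewcommand\thesection{A}
\setcounter{theorem}{0}

Here we prove the multiplicity estimate that was used in Proposition~\ref{powers}. Let $A$ be an abelian variety of dimension $n$. For an ample line bundle $R$ on $A$, define $\widehat R\in\NS(\Ahat)_\Q$ by
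\[
   \varphi_R^*\widehat R\equiv R .
\]
The hermitian form of $\widehat R$ is the dual of the hermitian form of $R$. Thus $\widehat{eR}=\frac1e\widehat R$. Moreover, passing to the dual reverses inequalities between positive definite forms. So if $R$ and $R'$ are ample and $R-R'$ is nef, then $\widehat{R'}-\widehat R$ is nef.

\begin{lemma}\label{divisor}
Let $H$ be an ample line bundle on $A$, let $c>0$ be rational, and let $\Gamma$ be an effective $\Q$-divisor on $\Ahat$ such that $c\widehat H-\Gamma$ is nef. Then $\mult_\beta\Gamma\le nc$ for all $\beta\in\Ahat$.
\end{lemma}

\begin{proof}
There are an isogeny $f:A\to A'$ and a principal polarization $\Theta$ on $A'$ with $H\equiv f^*\Theta$ (see \cite[Prop.~4.1.2]{BiL}). Put $h=\hat f\circ\varphi_\Theta:A'\to\Ahat$. Then $h\circ f=\varphi_H$, and hence $h^*\widehat H\equiv\Theta$.

Let $c'>c$ be rational. The class $c'\Theta-h^*\Gamma$ is ample, so there is an effective $\Q$-divisor $\Gamma'$ with $h^*\Gamma+\Gamma'\equiv c'\Theta$. A multiple of this divisor is linearly equivalent to a multiple of a translate of $\Theta$. By Theorem~\ref{EL} all multiplicities of $h^*\Gamma$ are at most $nc'$. As $h$ is \'etale and surjective, the same holds for $\Gamma$. Now let $c'$ tend to $c$.
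\end{proof}

\begin{lemma}\label{order}
Let $H$ be an ample line bundle on $A$, and let $b,r$ be positive integers. Let $N_0$ and $R$ be line bundles such that $N_0\equiv bH$ and $R-rH$ is nef. Then a non-zero section of
\[
   \mathcal S=\big((-b)_{\Ahat}^*\,\Phi(N_0)\otimes\Phi(R)\big)^\vee
\]
vanishes at every point of $\Ahat$ to order at most $n(b+\frac1r)$.
\end{lemma}

\begin{proof}
Let $\psi:\Ahat\to\Ahat$ be multiplication by a positive integer so divisible that $\psi$ factors through both $\varphi_{N_0}$ and $\varphi_R$. Note that $\psi$ commutes with $(-b)_{\Ahat}$. By (F2), the bundle $\psi^*\mathcal S$ is then a direct sum of line bundles of numerical class
\[
   \psi^*\big(b^2\widehat{N_0}+\widehat R\big)=\psi^*\big(b\widehat H+\widehat R\big).
\]

Suppose that a section $\sigma\ne0$ of $\mathcal S$ vanishes to order $\ell$ at $\beta$. The divisor $\Gamma_1$ of a non-zero component of $\psi^*\sigma$ has multiplicity at least $\ell$ at each point of $\psi^{-1}(\beta)$. As $\psi$ is \'etale, the $\Q$-divisor
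\[
   \Gamma=\frac1{\deg\psi}\,\psi_*\Gamma_1\equiv b\widehat H+\widehat R
\]
has multiplicity at least $\ell$ at $\beta$. The class $(b+\frac1r)\widehat H-\Gamma\equiv\frac1r\widehat H-\widehat R$ is nef, so Lemma~\ref{divisor} gives $\ell\le n(b+\frac1r)$.
\end{proof}

\end{document}
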